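\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{a4wide}

\newcommand{\Minimum}{\mbox{$\mathit{minimum}$}}
\newcommand{\Insert}{\mbox{$\mathit{insert}$}}
\newcommand{\Extractmin}{\mbox{$\mathit{extract}$\textnormal{-}$\mathit{min}$}}
\newcommand{\E}{\mathbf{E}}

\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Frugal Heaps: Tight Bounds on Element Moves for Comparison-Optimal In-Place Heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Consider a priority queue that keeps its $n$ elements at the front of
an array and has only $O(1)$ further words of memory. Edelkamp,
Elmasry, and Katajainen showed that such a queue can support \Minimum{}
and \Insert{} in $O(1)$ time, and \Extractmin{} in $O(\lg n)$ time with
$\lg n+O(1)$ element comparisons, all in the worst case. Their
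\Extractmin{} makes $\Theta(\lg n)$ element moves. We retain all these
worst-case bounds and reduce the amortized number of moves to
$O(\lg^* n)$. We also prove that this is optimal: under the same
comparison bounds, $\Omega(\lg^* n)$ moves per \Extractmin{} are
necessary, even with amortization, randomization, and $n/\lg^2 n$ extra
words. More generally, if $\lg n+O(\Delta)$ comparisons are allowed, the
optimal amortized number of moves is
$\Theta(\max\{1,\lg^* n-\lg^*\Delta\})$.
\end{abstract}

\section{Introduction}

A priority queue with the operations \Minimum{}, \Insert{}, and
\Extractmin{} is \emph{in-place} if 1)~its $n$ elements occupy the first
$n$ cells of an array; 2)~it uses $O(1)$ further cells and $O(1)$ words
of $O(\lg n)$ bits; and 3)~it accesses elements only by comparing two of
them or by \emph{moving} one, that is, copying it to another cell. The
classical example is the binary heap of Williams \cite{Wil64}.

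The number of comparisons needed by such a queue is well understood.
After the improvements of Gonnet and Munro \cite{GM86} and of Carlsson
et al.~\cite{CMP88}, the strengthened lazy heap of Edelkamp, Elmasry,
and Katajainen \cite{EEK14,EEK17} reached $O(1)$ worst-case time for
\Minimum{} and \Insert{}, and $O(\lg n)$ worst-case time with
$\lg n+O(1)$ comparisons for \Extractmin{}. Its weak point is the number
of moves, for which their bound is $(1+\varepsilon)\lg n$ per
\Extractmin{}. Brodal et al.~\cite{BNT15} went the other way. Their
queue, which stores nothing but the array and $n$, makes $O(1)$ moves per
operation, but it gives up the leading constant in the number of
comparisons, and all its bounds are amortized.
Table~\ref{table:history} collects these results.

\begin{table}[t]
\caption{\label{table:history}Some in-place priority queues. Bounds marked
with $\dagger$ are amortized; the others hold in the worst case.}
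\medskip
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
& \Insert{} & \multicolumn{2}{c|}{\Extractmin{}}\\
\multicolumn{1}{|c|}{\textbf{Data structure}} & \textbf{time} &
\textbf{comparisons} & \textbf{moves}\\
\hline
binary heaps \cite{Wil64} & $O(\lg n)$ & $2\lg n+O(1)$ & $\lg n+O(1)$\\
heaps on heaps \cite{GM86} & $O(\lg n)$ & $\lg n+\lg^* n+O(1)$ & $O(\lg n)$\\
queue of pennants \cite{CMP88} & $O(1)$ & $3\lg n+\lg^* n+O(1)$ & $O(\lg n)$\\
strengthened lazy heaps \cite{EEK14} & $O(1)$ & $\lg n+O(1)$ & $(1+\varepsilon)\lg n$\\
strictly implicit queues \cite{BNT15} & $O(1)^\dagger$ & $O(\lg n)^\dagger$ & $O(1)^\dagger$\\
frugal heaps [this work] & $O(1)$ & $\lg n+O(1)$ & $\varepsilon\lg n$, $O(\lg^* n)^\dagger$\\
\hline
lower bound [this work] & if $O(1)^\dagger$ & and $\lg n+O(1)^\dagger$ & then $\Omega(\lg^* n)^\dagger$\\
\hline
\end{tabular}
\end{table}

It is natural to ask for $\lg n+O(1)$ comparisons and $O(1)$ moves at the
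same time, and the history of in-place sorting is encouraging.
Franceschini and Geffert \cite{FG05} sorted with $O(n)$ moves and
$O(n\lg n)$ comparisons, and Geffert and Gajdo\v{s} \cite{GG11} lowered
the latter bound to $n\lg n+O(n\lg\lg n)$. Recently, Xu and Chick
\cite{XC26} reached $n\lg n+O(n)$ comparisons, with $O(n)$ moves by a
randomized algorithm and with $O(n\lg^* n)$ moves by a deterministic one.

We show that this goal is unattainable for priority queues, and we
determine what can be attained.
\begin{description}
\item[Upper bound:] A \emph{frugal heap} has the worst-case time and
comparison bounds of a strengthened lazy heap. Its \Extractmin{} makes
$O(\lg^* n)$ moves amortized, and at most $\varepsilon\lg n+O(1)$ in the
worst case for any fixed $\varepsilon>0$. The structure is deterministic
and accepts equal elements (Theorem~\ref{thm:upper}).
\item[Lower bound:] Every in-place queue with these comparison bounds
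makes $\Omega(\lg^* n)$ moves per \Extractmin{}, on the average over $n$
insertions followed by $n$ extractions (Theorem~\ref{thm:lower}).
\item[Trade-off:] With $\lg n+O(\Delta)$ comparisons per \Extractmin{},
the two bounds meet at $\Theta(\max\{1,\lg^* n-\lg^*\Delta\})$ moves
(Theorems~\ref{thm:trade} and~\ref{thm:lower}).
\end{description}
Since the lower bound covers randomized queues, it separates in-place
priority queues from in-place sorting. We stress that our $O(\lg^* n)$
bound is amortized; we do not prove it for every single operation.

Several of our tools are borrowed. Large elements serve as empty space,
as in \cite{FG05,BNT15}, and bits are stored in pairs of cells, as in
\cite{Mun86}. Section~\ref{sec:chunks} combines lazily refilled buffers
\cite{BF02} with tournaments packed into words \cite{KP99}. The merging
routine of Section~\ref{sec:groups} adapts the sorting scheme of
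\cite{GG11,XC26}, with its splitters, small caches, and buckets, to
presorted input. In particular, the bound that frugal heaps imply for
sorting is already in \cite{XC26}. A priority queue poses the additional
difficulties that sorting must be postponed until extractions pay for it,
and that no operation may exceed its share of the comparisons by more than
a constant.

In Sections~\ref{sec:sources}--\ref{sec:padded} we assume that a supply
of large elements is at hand. In Section~\ref{sec:frugal} we obtain this
supply from the queue itself. The lower bound, in
Section~\ref{sec:lower}, can be read independently.

\section{Sources: Spreading the Work}
\label{sec:sources}

We use a word RAM with the usual arithmetic, Boolean, and shift
instructions. Our algorithms move elements only by swaps, each of which
is three moves. We use the fact that an array, equal elements allowed,
can be partitioned around its element of a given rank in-place and in
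linear worst-case time \cite{KP94}.

Until Section~\ref{sec:frugal}, we are given a sufficiently large power
of two $N$, a \emph{threshold} element $\tau$, and a workspace of $O(N)$
cells filled with \emph{blanks}, which are elements not smaller than
$\tau$. The elements to be managed are smaller than $\tau$, so one
comparison recognizes a blank. To put an element into a cell means to
swap it with the blank there. Let $L$ be the least power of two that is
at least $\lg N$.

To control time, comparisons, and moves together, we fix an integer
constant $\kappa\ge1$ and divide every computation into \emph{ticks}. A
tick consists of $O(1)$ instructions, at most one of which is an element
comparison, and any two swaps must be at least $\kappa$ ticks apart.
Hidden constants may depend on $\kappa$. By idling, any computation taking
$O(t)$ time fits into $O(t)$ ticks. A process whose variables fill $O(1)$
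words can be suspended after any tick. If we idle for $\kappa$ ticks at
each switch, advancing it by $t$ ticks costs $t+O(1)$ ticks. Processes
will be nested to constant depth only.

A \emph{source} of \emph{period} $T$ is a collection of elements,
together with a \emph{state} of $O(1)$ words, such that 1)~the minimum
can be located, or emptiness detected, in $O(1)$ ticks; and 2)~the
minimum can be \emph{popped} in at most $T$ ticks, during the first
$O(1)$ of which it is swapped with a given blank. A sorted run is a source
of period $O(1)$. The union of two sources of period $T$ is a source of
period $T+O(1)$. We need three further constructions.

\emph{Head start.} Suppose that a process appends the elements in sorted
order to a first-in-first-out queue, the $q$th of them by tick $W+qT$. We
run the process for $W+T$ ticks in advance, and for $T$ more after each
removal from the queue. This gives a source of period $T+O(1)$.

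\emph{Parking.} A \emph{ticket} stores a sequence of $\lambda$ elements
in $\lambda$ pairs of cells, each pair holding one element and one
blank. The positions within the pairs encode $\lambda$ bits, even if the
elements are all equal. We choose $\lambda=\Theta(L)$, at least $L$ and
large enough for the state of every source used below. A ticket can be
read, rewritten, or relocated in $O(L)$ ticks. To \emph{park} a source,
we pop $\lambda$ elements onto a ticket and write the resulting state on
that ticket. If fewer elements are available, the ticket is \emph{short};
it then holds the whole collection, and no state is needed. A parked
source occupies no words.

A \emph{page} is a sorted run of at most $z=L^2$ elements. To \emph{pull}
a page from a parked source, we read the state and pop $z$ elements. Of
these and the elements of the ticket, the smallest $z$ form the page, and
the others form the new ticket. This takes $z(T+O(1))$ ticks. Only the
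last page of a source can have fewer than $z$ elements.

\emph{Conversion.} Let $S$ be a source of period $T$. Suppose that a
\emph{job} of at most $W$ ticks replaces whatever is left of $S$ by a
source $S'$ of period at most $T$. We want to run the job without
interrupting the service. Let $H=\lceil W/T\rceil+2$, and let $F$ be an
empty circular queue of $H$ cells. We use the following process.
\begin{enumerate}
\item[1)] While $S$ is not empty and $F$ is not full, pop $S$ into $F$.
\item[2)] Run the job.
\end{enumerate}
We pad the iterations of step~1 to a common length $T'=T+O(1)$, with the
swap into $F$ at a fixed constant offset. To start the conversion, we run
the process up to the first such swap. Until the job ends, a pop takes the
head of $F$ and then advances the process by $T'$ ticks. The process may
also be advanced by \emph{donated} ticks. After the job, we use the union
of $S'$ and the \emph{leftover} in $F$.

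While step~1 lasts, every pop restores the size of $F$, and every $T'$
donated ticks increase it by one. Thus $(H+2)T'$ donated ticks complete
step~1. If it ends with $S$ empty, all remaining elements are in $F$.
Otherwise $F$ holds the $H$ smallest elements, and the job ends before
they have all been popped. In either case, until the job ends, the head of
$F$ is the minimum of the elements that remain.

\begin{lemma}\label{lem:conv}
A conversion starts in $O(1)$ ticks, acts throughout as a source of
period $T+O(1)$, and is complete once $O(W+T)$ ticks have been donated.
It uses $O(W/T+1)$ cells, and it pops $S$ at most $O(W/T+1)$ times more
often than it is popped itself.
\end{lemma}

\section{Chunks: Sorting Small Sets Lazily}
\label{sec:chunks}

Let $m$ be a power of two with $L\le m\le L^8$, let
$\omega=\lfloor\frac12\lg L\rfloor$, and let $c_0$ be a sufficiently
large constant. Starting from $\lg m$, we apply the map
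\[
x\mapsto\max\{x-\omega,\ \lceil4\lg x\rceil\}
\]
until the value is at most $c_0$. The values met,
$e_0<e_1<\dots<e_h=\lg m$, form the \emph{ladder} for $m$. Put
$m_j=2^{e_j}$ and $d_j=m_j/m_{j-1}$. The first alternative of the map
applies $O(1)$ times. The second at least halves its argument, and two
applications of it take $x$ to at most $\lg x$. Consequently,
$h=O(\lg^* N)$ and, for $j\ge1$,
\begin{equation}\label{eq:ladder}
2^\kappa\le d_j\le\sqrt L,\qquad m_{j-1}\ge e_j^4,\qquad
\sum_i\frac1{e_i}=O(1),\qquad
\sum_{i\ge j}\frac1{e_i^2}=O\Bigl(\frac1{e_j^2}\Bigr).
\end{equation}

Given at most $m$ elements in $m$ cells, we lay a tree over these cells. A
node on level $j$ spans $m_j$ cells. For $j\ge1$ it has $d_j$ children and
a \emph{buffer} of $z_j=\lceil m_j/e_j^2\rceil$ additional cells. The
buffer of a node on level $0$ consists of the $O(1)$ cells it spans. A
buffer keeps its elements sorted and flush right, so its first element
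can be found by binary search for the last blank.

To \emph{refill} the empty buffer of a node on level $j\ge1$, we find the
first elements of the buffers of its children and play a tournament among
them. Then, $z_j$ times or until the children are exhausted, we put the
winner into the buffer, refill the winner's former buffer recursively if
it has become empty and is not on level $0$, and replay the $\lg d_j$
matches on the winner's path. An exhausted child loses without a
comparison. If the refill is incomplete, we shift the elements to the
right end.

The tournament and the positions in the buffers of the children take
$O(\sqrt L\lg L)$ bits. At most $h$ refills are active at a time. Hence
the recursion stack, the ladder, and the offsets of the levels take
$o(\lg N)$ bits in all, and we keep them in a word. Each match is one
tick. The swap and the bookkeeping go into the tick of the first match,
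which is legitimate because $\lg d_j\ge\kappa$. A refill therefore costs
$e_j-e_{j-1}$ ticks per element, plus an overhead of
$O(d_je_j)=O(z_j/e_j)$ that includes the cost of calling it. A node has at
most two incomplete refills, and at $O(z_j)$ ticks of overhead each, these
cost $O(m)$ over the whole tree.

The sorting process first sorts the nodes on level $0$ and refills the
other nodes bottom up. It then alternates between emptying the buffer of
the root into an output queue and refilling it. When $q$ elements have
been output, the number of elements that have entered buffers on level $j$
is at most
\[
q+\sum_{i\ge j}\frac{m}{m_i}\,z_i=q+O(m/e_j^2).
\]
By (\ref{eq:ladder}), the process has then made $O(qh+m)$ swaps and has
used
\[
O(q+m)+\sum_{j=1}^h\bigl(q+O(m/e_j^2)\bigr)\bigl(e_j-e_{j-1}+O(1/e_j)\bigr)
\le q(\lg m+O(1))+O(m)
\]
ticks. A head start turns it into a source, which we call a
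\emph{chunk}. Each element output has cost at least $\lg m-e_0$ ticks.
So after $q$ pops only $O(q+m/\lg m)$ elements have been output, and, as
$h\le\lg m$, the number of swaps is still $O(qh+m)$.

\begin{lemma}\label{lem:chunk}
A chunk of at most $m$ elements can be set up in $O(m)$ ticks and cells.
Its period is $\lg m+O(1)$, and its first $q$ pops make
$O(q\lg^* N+m)$ swaps.
\end{lemma}

\section{Groups: Merging Many Sources}
\label{sec:groups}

Let $s$ be a power of two with $L^4\le s\le N/z$. We first show how to
merge at most $s$ pages. A tournament of this size does not fit into
$O(1)$ words. Instead, we distribute the elements into buckets of size
$O(b)$, where $b=L^3$, and then sort the buckets.

We use an array of $u=4sz/b$ \emph{slots} of $O(L)$ cells each. An
occupied slot holds a \emph{record} consisting of 1)~a \emph{splitter}
element; 2)~a \emph{pocket} of $L-1$ cells; and 3)~a ticket that carries
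the address of a \emph{bucket} of $4b$ cells. The elements of the pocket,
the ticket, and the bucket are unsorted, and they lie weakly between this
splitter and the next one. At first only slot $0$ is occupied. Its record
has no splitter and no ticket, and its bucket has a fixed address. Slots
$1,\dots,u-1$ are the nodes of a complete binary tree in symmetric order,
and the occupied ones form a search tree with the same root.

We maintain this tree by the following result
\cite[Section~3]{BFJ02}. As long as a search tree fills at most half of a
complete binary tree of height $g$, it can be kept inside that tree under
insertions by rebuilding subtrees in perfect balance, and the rebuilt
subtrees span $O(g^2)$ slots per insertion, amortized. The subtree to
rebuild is the lowest one above the new node whose density is within a
limit that decreases linearly from $1$ at the leaves to $1/2$ at the root.
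We find it by scanning the slots and rebuild it through a scratch area,
with $O(1)$ words and $O(L)$ ticks per slot. A new record thus costs
$O(L^3)=O(b)$ ticks, amortized.

The elements are distributed page by page, each page in increasing order.
An element $x$ is treated as follows.

\emph{Searching.} Let $p$ be the last multiple of $u/z$ whose slot has a
splitter smaller than $x$, or $0$ if there is none. One left-to-right scan
of these $z$ slots, in $O(z)$ ticks, yields $p$ for all elements of the
page. This disposes of the top $\lg z$ levels of the tree. We then
\emph{descend}: for $\delta=u/(2z),\dots,2,1$, we add $\delta$ to $p$ if
the splitter cell of slot $p+\delta$ holds an element smaller than $x$. An
unoccupied slot needs no separate test, since a blank is larger than $x$
and all slots below it are unoccupied. The descent takes
$\lg(s/b)+2\ge\lg L$ ticks and ends at the record to which $x$ belongs.

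\emph{Storing.} Take the ladder for $L$ and put $m_{-1}=1$. The pocket
consists of compartments $0,\dots,h$. Compartment $j$ has $m_j-m_{j-1}$
cells and is filled from the left with a multiple of $m_{j-1}$ elements.
We find the first compartment $j$ that is not full, and locate its first
blank by binary search. Together with $x$, the earlier compartments make a
\emph{batch} of exactly $m_{j-1}$ elements, which we put there. If all
compartments are full, the batch has $L$ elements, and we append it to the
bucket in $O(L)$ ticks. Compartment $j$ is examined at most once per
$m_{j-1}$ arrivals at the pocket. Examinations therefore cost
$\sum_jO(e_j/m_{j-1})=O(1)$ ticks per element, and each element is in at
most $h+2$ batches.

\begin{example}
If $m_0,m_1,m_2$ were $2,8,64$, the compartments would have $1$, $6$, and
$56$ cells. After $15$ arrivals they would hold $1$, $6$, and $8$
elements. The next arrival would send a batch of $8$ elements to the last
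compartment.
\end{example}

We cannot afford separate ticks for all these swaps. A batch of at most
$(\lg L)/\kappa$ elements is therefore moved during the next descent,
which makes no swaps and reads no pocket. Larger batches, and the very
last batch, are moved at once. Only $O(1)$ of the numbers $m_j$ exceed
$(\lg L)/\kappa$, so these batches cost $O(sz)$ ticks in total.

\emph{Splitting.} If the bucket now has at least $2b$ elements, the pocket
has just been emptied. We partition the elements of the bucket and the
ticket around their median. The median becomes the splitter of a new
record, inserted directly after the old one in symmetric order, and each
half supplies the ticket and the bucket of one of the two records. Both
buckets then have at most $b+L/2$ elements, so there are at most $3sz/(2b)$
splits, and the tree stays at most half full. After a split we restart the
scan of the top levels. Altogether, a split costs $O(b)$ ticks, amortized.

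In the end we visit the records in order. For each we output the splitter
and then the other elements, sorted by Lemma~\ref{lem:chunk} with $m=4b$.
This costs $\lg b+O(1)$ ticks per element and $O(b)$ per record. The terms
$\lg(s/b)$ and $\lg b$ add up to $\lg s$.

\begin{lemma}\label{lem:merge}
At most $s$ pages can be merged in $sz(\lg s+O(1))$ ticks with
$O(sz\lg^* N)$ swaps, using $O(sz)$ cells and $O(1)$ words.
\end{lemma}

Now consider at most $s$ parked sources, the \emph{members}, of period
$T=O(L)$. We keep their nonempty tickets in a binary heap ordered by first
elements. One heap update costs $O(L\lg s)=O(z)$ ticks. As in merging with
forecasting \cite[Section~5.4.6]{Knu98}, we always pull from the member at
the top. The process works in \emph{rounds} and maintains a sorted run
called the \emph{carry}, initially empty.
\begin{enumerate}
\item[1)] Pull $s$ pages, or as many as remain, updating the heap after
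each.
\item[2)] Merge them by Lemma~\ref{lem:merge}, and merge the result with
the carry.
\item[3)] Let $y$ be the first element of the top ticket, or $\infty$ if
there is none. Output the elements not larger than $y$, and keep the
others as the carry.
\end{enumerate}
The output is sorted. The first elements of the pulled pages are
nondecreasing and at most $y$. Hence only the page last pulled from a
member can contain elements larger than $y$, and the carry has at most
$sz$ elements. At most $s$ pages are incomplete. After $r$ rounds,
therefore, at least $(r-2)sz$ elements have been output, or all of them.

We pad every round to exactly $szT'$ ticks, where $T'=T+\lg s+O(1)$. The
$q$th element is then output by tick $(q+3sz)T'$, and a head start gives a
source, which we call a \emph{group}. After $q$ pops, at most
$q/(sz)+O(1)$ rounds have begun, so a circular output queue of $O(sz)$
cells suffices. To \emph{dissolve} a group, we finish its current round.
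This leaves the parked members and $O(sz)$ \emph{loose} elements in the
carry and the output queue.

\begin{lemma}\label{lem:group}
A group has period $T+\lg s+O(1)$, uses $O(sz)$ cells of its own, and can
be set up or dissolved in $O(szL)$ ticks. Its set-up and its first $q$
pops cause $q+O(sz)$ pops of the members and $O((q+sz)\lg^* N)$ other
swaps.
\end{lemma}

\section{Padded Heaps: Admitting Insertions}
\label{sec:padded}

A \emph{padded heap} is a source that also accepts up to $N$ insertions.
Let $B=L^8$. New elements enter an \emph{insertion buffer}, a
$\lceil\sqrt L\rceil$-ary heap of at most $B/2$ elements. Its depth is
constant, so an insertion takes $O(1)$ ticks, and a pop takes
$O(\sqrt L)$ ticks and $O(1)$ swaps. The padded heap is the union of this
buffer and a \emph{main source}.

After every $B/2$ insertions we open a new buffer. The new main source is
a conversion of the union of the old buffer and the old main source. Its
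job will take $O(B)$ ticks. By Lemma~\ref{lem:conv}, a donation of $O(1)$
ticks from each of the next $B/2$ insertions completes the conversion in
time. There are at most $2N/B$ such \emph{main jobs}.

The main jobs maintain parked \emph{units}, in the manner of the
worst-case logarithmic method \cite{OL81}. Their ranks range from $0$ to
$\rho$, where $2^\rho=N/L^{12}$. A unit of rank $i$ is the union of a
group with parameter $s_i=\max\{2^{i+1},L^4\}$ and a sorted leftover of
$O(s_iz)$ elements. The group has at most $2^{i+1}-1$ members, each of
them a chunk with $m=B$ or a sorted run. By Lemmas~\ref{lem:chunk}
and~\ref{lem:group}, every unit has period at most
\[
T_1=\lg B+\lg s_\rho+O(1)=\lg N-4\lg L+O(1).
\]

A \emph{join} is a conversion of the union of two units of the same rank
$i<\rho$. Its job dissolves both groups, heapsorts the loose elements and
the two leftovers into one run, parks this run, and sets up a group on it
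and the old members. This takes $O(s_izL)=O(2^iL^7)$ ticks. As
$T_1=\Theta(L)$, the new leftover has $O(s_iz)$ elements, and the result
is a unit of rank $i+1$. Every main job donates $O(L^7)$ ticks to every
join in progress, enough for a join begun in main job $t$ to be complete
in main job $t+2^i$. We regard it as a unit from exactly that moment on.
The schedule of the joins thus depends only on $t$.

The source produced by a main job is the \emph{top group}, whose members
are all the units and joins. A main job proceeds as follows.
\begin{enumerate}
\item[1)] Dissolve the top group. Collect its loose elements, the old
insertion buffer, the leftover of the previous main source, and the
elements on the short tickets of the top group.
\item[2)] For every join in progress, read its state from its ticket, make
the donation, and write the state back.
\item[3)] For every rank below $\rho$ that has two units, read their
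states, collect the elements of their two tickets, start their join, and
park it.
\item[4)] Make a chunk of the collected elements and park it. Make a unit
of rank $0$ with this single member, and park the unit.
\item[5)] Set up a new top group with $s=4L^4$.
\end{enumerate}
The state of a unit or join includes its place in the schedule, so its
ticket can be found by a scan. A unit or join that no longer has a ticket
has no elements, and it takes part in the schedule as an empty source.

A unit of rank $i$ appears once in $2^i$ main jobs. A join of that rank
starts once in $2^{i+1}$ main jobs and lasts for $2^i$ of them. So each
rank below $\rho$ has at most two units and one join, and there are at
most $2N/(B2^\rho)=2L^4$ units of rank $\rho$. The top group therefore has
at most $4L^4$ members, and its period is
\[
T_1+\lg(4L^4)+O(1)=\lg N+O(1).
\]
The leftover of a main source has $O(B/L)$ elements, so at most
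$B/2+O(L^7)\le B$ elements are collected. Steps~2 and~3 cost $O(L^7)$
ticks per rank and the other steps $O(B)$, which confirms the bound on a
main job. We allocate fresh cells for everything. These number $O(B)$ per
main job and $O(2^iL^6)$ per join of rank $i$, or $O(N)$ in total.

Every job dissolves the groups and leftovers that it replaces. The nesting
is therefore never deeper than chunk, unit, join, top group, and main
source. In particular, the additive constants do not accumulate, and the
number of words in a state is a constant independent of $\lambda$.

It remains to count the swaps caused by $n_I$ insertions and $n_X$ pops.
At most $2n_I/B$ main jobs are started. Together with the jobs of all
joins, they take $O(n_I)$ ticks. This amount also covers the terms of
Lemmas~\ref{lem:chunk} and~\ref{lem:group} that do not depend on $q$. The
pops made ahead of demand, by conversions, groups, and parking, number
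$O(L^7)$ per main job and $O(2^iL^6)$ per join of rank $i$, which is
$O(n_I/L)$ in total. Thus each nesting level receives at most
$n_X+O(n_I/L)$ pops, and each of them accounts for $O(\lg^* N)$ swaps.

\begin{lemma}\label{lem:padded}
An empty padded heap can be set up in $O(\lg N)$ ticks on $O(N)$ blank
cells. An insertion takes $O(1)$ ticks and releases a blank, and the
period is $\lg N+O(1)$. The first $n_I$ insertions and $n_X$ pops make
$O(n_I+n_X\lg^* N)$ swaps.
\end{lemma}

\section{Frugal Heaps: Working In-Place}
\label{sec:frugal}

A \emph{frugal heap} keeps a small fraction of its elements, the
\emph{visible} ones, in sources. The other elements are \emph{hidden} and
provide the blanks. We divide the updates into \emph{phases}. If phase $k$
begins with $n_k$ elements, it lasts for
$\ell_k=\lfloor\gamma n_k\rfloor$ updates, where $\gamma>0$ is a
sufficiently small constant. Its \emph{tail} consists of the array cells
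after the first $n_k-\ell_k$. Let $N_k$ be the power of two with
$8\ell_k\le N_k<16\ell_k$.

During phase $k$, job $k$ prepares a \emph{zone} $Z_k$ of $O(N_k)$
consecutive cells. The zone has two parts.
\begin{enumerate}
\item[1)] The \emph{old part} contains a source $M_k$ of $N_k$ elements
and a \emph{dump} of $\ell_k$ cells.
\item[2)] The \emph{young part} contains a threshold $\tau_k$, an empty
padded heap $I_{k+1}$ with this threshold and capacity $N_k$, and $N_k$
cells for the queue $F_{k+1}$ of the next conversion.
\end{enumerate}

When phase $k$ begins, the visible elements are those of $I_{k-1}$,
$M_{k-1}$, and $F_{k-1}$. We start a conversion of their union, with queue
$F_k$ and job $k$. During the phase, the operations act on the union of
this conversion and $I_k$. In \Minimum{} we report its minimum. In
\Insert{}, an element smaller than $\tau_{k-1}$ is inserted into $I_k$ and
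the released blank is appended to the array; any other element is itself
appended and becomes hidden. In \Extractmin{} we take the last element off
the array and use it as the replacement in a pop.

The \emph{pool} of job $k$ consists of all cells except the tail and the
young part of $Z_{k-1}$. The job \emph{takes} the elements it finds there,
ignores their previous organization, and does the following.
\begin{enumerate}
\item[1)] Select the $N_k$ smallest elements of the pool, and let $\tau_k$
be the next one. Put $\tau_k$ into its cell and the $N_k$ elements into
pool cells outside $Z_k$. All other cells of $Z_k$ now hold blanks with
respect to $\tau_k$.
\item[2)] Of the $N_k$ elements, insert those smaller than $\tau_k$ into a
padded heap in the old part, and store those equal to $\tau_k$ there as a
run. The union of the two is $M_k$.
\item[3)] For each of the cells $n_k-\ell_k+1,\dots,n_k$ in turn, if it
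currently belongs to the array, swap its element with that in the next
cell of the dump.
\end{enumerate}
While the job runs, the operations touch no cell of the pool, and the
elements that the job took from sources still count as visible. The job
takes $O(n_k)$ ticks, and we use $\lg n_k+O(1)$ as the period. By
Lemma~\ref{lem:conv}, $F_k$ needs $O(n_k/\lg n_k)\le N_{k-1}$ cells, and a
donation of $O(1)$ ticks per update completes the conversion within the
phase. Each job also computes the parameters of the next conversion, which
is possible since $n_{k+1}$ is close to $n_k$. Four complications remain.

\emph{Complication} 1. A replacement need not be a blank for the padded
heap that is popped. We therefore give each padded heap $N_k$ spare blanks
in its part of the zone. A pop first swaps the replacement with an unused
spare blank, and the replacement stays in that cell until a job takes it.
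The runs and the queues $F_k$ of this section are delimited by indices, so
their vacant cells may hold any elements.

\emph{Complication} 2. The zone $Z_k$ must lie in the pool. For small
$\gamma$, both $Z_{k-1}$ and $Z_k$ have at most $n_k/6$ cells. We place
$Z_k$ at the start of the array if it fits before $Z_{k-1}$, and directly
after $Z_{k-1}$ otherwise. It then lies within the first $n_k/2$ cells and
avoids the tails of phases $k$, $k+1$, and $k+2$, after which it is no
longer used. In particular, the tail is never part of a source.

\emph{Complication} 3. No hidden element may be smaller than the visible
minimum. Give an element the \emph{stamp} $j$ when job $j$ takes it and
leaves it hidden, or when it is hidden on its insertion in phase $j+1$. An
element with stamp $j$ is not smaller than $\tau_j$. We claim that it is
taken by one of the jobs $j+1$, $j+2$, and $j+3$. To see this, consider a
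hidden element in phase $k$.
\begin{enumerate}
\item[a)] If it begins the phase in the pool, job $k$ takes it.
\item[b)] If it begins the phase in the tail, it leaves the tail as a
replacement or in step~3. Unless job $k$ takes it, it ends the phase in
the old part of $Z_k$ or the young part of $Z_{k-1}$. Then job $k+1$ takes
it.
\item[c)] Otherwise, it begins the phase in the young part of $Z_{k-1}$ or
is inserted during the phase. Unless job $k$ takes it, it begins phase
$k+1$ outside the young part of $Z_k$. Then a) or b) applies to that
phase.
\end{enumerate}
The claim follows with $k=j+1$. Now let
$\ell=\min\{\ell_j,\dots,\ell_{j+3}\}$. For small $\gamma$, these four
phases contain at most $6\ell$ updates. Let $v$ count the visible elements
that are not larger than $\tau_j$. When job $j$ ends,
$v\ge N_j\ge8\ell$. An update lowers $v$ by at most one. The end of job
$i$, for $j<i\le j+3$, leaves at least $\min\{v,N_i\}$ such elements, and
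$N_i\ge8\ell$. So $v$ remains positive as long as any element has stamp
$j$.

\emph{Complication} 4. The construction requires $n$ to be at least some
constant $c$. A small queue is kept as an unsorted array. When its size
reaches $2c$, we execute steps~1 and~2 of a job at once, with the whole
array as the pool, and begin a phase. When a phase would begin with fewer
than $c$ elements, we regard the array as unsorted again. Both transitions
take $O(1)$ time.

We can now add up the costs. Between operations, the first $n$ cells hold
exactly the elements of the queue, and $O(1)$ words describe everything
else. The operations \Minimum{} and \Insert{} take $O(1)$ ticks. An
\Extractmin{} takes $\lg n+O(1)$ ticks, and hence at most
$(3/\kappa)\lg n+O(1)$ moves; we choose
$\kappa=\lceil3/\varepsilon\rceil$. Job $k$, the insertions of phase $k$,
and the $O(n_k/\lg n_k)$ pops made ahead of demand account for $O(n_k)$
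swaps by Lemma~\ref{lem:padded}. We charge these to the updates of the
previous phase; if there is none, then $n_k=O(1)$. Every extraction
accounts for $O(\lg^* n)$ further swaps.

\begin{theorem}\label{thm:upper}
For every fixed $\varepsilon>0$, there is a deterministic in-place priority
queue, with equal elements allowed, that has the following bounds. In the
worst case, \Minimum{} and \Insert{} take $O(1)$ time, and \Extractmin{}
takes $O(\lg n)$ time with at most $\lg n+O(1)$ comparisons and at most
$\varepsilon\lg n+O(1)$ moves. Starting from the empty queue, the amortized
number of moves is $O(1)$ per \Insert{} and $O(\lg^* n)$ per \Extractmin{}.
\end{theorem}

The factor $\lg^* n$ comes only from the height of the ladders, so we can
trade comparisons for moves by shortening them. Let $\Delta\ge1$. We may
assume that $\Delta\le\lg\lg N$, since this value will already give $O(1)$
moves. We stop every ladder at its first value that is at most
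$\max\{c_0,\lg\Delta\}$. Then $h=O(\max\{1,\lg^* N-\lg^*\Delta\})$ and
$m_0=O(\Delta)$. Moreover, $m_0=O(e_1^4)$, because either
$e_0=\lceil4\lg e_1\rceil$ or $e_1\ge\omega$.

In a pocket, the search in compartment $0$ now costs $O(\Delta)$ ticks per
element. In a chunk, we organize the cells of each node on level $0$,
blanks included, as a heap of arity $\lceil m_0^{1/4}\rceil$ and constant
depth. These heaps are built in $O(m)$ ticks, and a heap is exhausted when
its root is blank. Replacing a root by a blank and sifting down takes
$O(1)$ swaps and $O(m_0^{1/4})=O(\min\{\Delta,e_1\})$ ticks. For $q$
outputs this happens $q+O(m/e_1^2)$ times and adds $O(q\Delta+m)$ ticks.
Every period thus grows by $O(\Delta)$, which is at most a constant
factor, and the rest of the analysis is unchanged.

\begin{theorem}\label{thm:trade}
For every $\Delta\ge1$, the worst-case time bounds of
Theorem~\ref{thm:upper} can be achieved in-place with at most
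$\lg n+O(\Delta)$ comparisons in every \Extractmin{} and
$O(\max\{1,\lg^* n-\lg^*\Delta\})$ amortized moves per \Extractmin{}. The
hidden constants do not depend on $\Delta$.
\end{theorem}

The parameter may be chosen anew for each padded heap. For example,
$\Delta=\lg\lg\lg N$ gives $\lg n+O(\lg\lg\lg n)$ comparisons and $O(1)$
amortized moves.

\section{Lower Bound: Paying for Forgotten Comparisons}
\label{sec:lower}

The idea of the lower bound is that a comparison-optimal queue cannot sort
much in advance, so it must refine its knowledge of an element repeatedly
as that element approaches the front. It has no room to record such a
refinement except by moving the element.

We allow a more generous model, with a parameter $\sigma\ge1$. Between
operations, a queue of $m\le n$ elements may occupy the first $m+\sigma$
element cells and $\sigma$ words of $O(\lg n)$ bits. During an operation
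it may use any amount of time and space, as well as random bits. Its
answers must always be correct.

Let $n$ be a power of two. We insert $n$ distinct elements in uniformly
random order and then extract them all. Ranks refer to the whole input. We
assume, for some $\Delta\ge1$, that
\begin{quote}
$(*)$ for every $q\le n$, the insertions and the first $q$ extractions
make at most $q\lg n+\Delta n$ comparisons in expectation.
\end{quote}
Amortized bounds of $\Delta/2$ comparisons per \Insert{} and
$\lg n+\Delta/2$ per \Extractmin{} imply $(*)$. We use repeatedly that a
prefix-free code for a uniform choice among $K$ objects has expected
length at least $\lg K$. All our decoders are given the random bits of
every operation.

Let $r<R$ be powers of two with $R\sigma\lg n\le n$. Divide the ranks into
$r$ equal \emph{coarse} intervals, and also into $R$ equal \emph{fine}
intervals. The extractions of one fine interval form a \emph{stage}. During
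a stage, the elements of its fine interval are \emph{current}, and those of
later fine intervals within the same coarse interval are \emph{near}. Let
$\mu$ be the number of moves of near elements, summed over all stages.

A comparison is \emph{critical} if its two elements have not yet been
extracted and lie in the same coarse interval but in different fine
intervals. It is \emph{early} if it precedes the first stage of that coarse
interval, and \emph{late} otherwise. Let $Y_1$ and $Y_2$ be the numbers of
early and late critical comparisons.

\emph{Step} 1. \emph{There are many critical comparisons.} This is a
variant of the lower bound for sorting multisets \cite{MS76}. Generate the
input by choosing a uniform balanced assignment of the items to the fine
intervals and, independently, a uniform linear order $f$ on the items,
which decides the order within each fine interval. Give the decoder $f$ and
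the coarse interval of every item. The assignment is then uniform among $K$
possibilities, where
\[
\lg K=r\lg\bigl((n/r)!\bigr)-R\lg\bigl((n/R)!\bigr)\ge n\lg(R/r)-2n.
\]
The decoder simulates the queue and maintains classes of items known to
share a fine interval. It can answer a comparison by itself if the items
are in the same class, if they are in different coarse intervals, or if one
has been extracted. Otherwise it reads two bits, telling whether the fine
interval of the first item is before, after, or equal to that of the
second. The last answer unites two classes, so it occurs fewer than $n$
times. The other answers occur only at critical comparisons. In the end,
the order of extraction reveals the assignment. Hence
$2(\E[Y_1+Y_2]+n)\ge\lg K$, and
\begin{equation}\label{eq:many}
\E[Y_1+Y_2]\ge\tfrac12\,n\lg(R/r)-2n.
\end{equation}

\emph{Step} 2. \emph{Few of them are early.} Consider the computation up to
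the end of the $q$th extraction. Fix everything about the input except the
relative order of the $q$ smallest elements. The comparisons among these
elements determine that order, so their expected number is at least
\[
\lg(q!)\ge q\lg n-q\lg(en/q)\ge q\lg n-2n.
\]
By $(*)$, the expected number of all other comparisons made so far is at
most $(\Delta+2)n$. These include the early comparisons of a coarse
interval that starts at rank $q+1$. Summing over the coarse intervals gives
\begin{equation}\label{eq:early}
\E[Y_1]\le r(\Delta+2)n.
\end{equation}

\emph{Step} 3. \emph{The late ones require moves.} A \emph{configuration}
consists of the contents of the words and the rank of the element in each
cell. We encode the input permutation so that the decoder recovers the
configurations between the stages in reverse chronological order. The final
configuration takes $O(\sigma\lg n)$ bits. Suppose that the decoder knows
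the configuration at the end of a stage in which near elements were moved
$\mu'$ times. We give it three pieces of information.

First, we give the words at the start of the stage. We also give the
position and content (a rank, or ``empty'') of every cell that does not
then hold the only copy of an unextracted element. There are at most
$2\sigma$ such \emph{exceptional} cells, so this takes $O(\sigma\lg n)$
bits.

Second, let the \emph{label} of a cell be the fine interval of its element
if that element is near in this stage. Other cells, including those no
longer in use, have no label. We list the cells whose labels at the start
and at the end of the stage differ, with their labels at the start. If such
a cell has a label at the end, a near element was moved into it. Otherwise
it has lost a near element that is still in the queue, so either the cell
was exceptional or that element was moved out of it. The list therefore has
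at most $2\mu'+2\sigma$ entries. We cut the cells into stretches of length
$R$, and write for each stretch its number of entries in unary, followed by
their offsets and labels. This takes $O(n/R+(\mu'+\sigma)\lg R)$ bits. The
decoder now knows where every near element starts and to which fine
interval it belongs.

Third, we give the outcomes of comparisons, one bit each, so that the
decoder can simulate the stage forward, naming the elements by their
starting cells. Copies of the same element are recognized from the first
piece. We omit an outcome if 1)~both elements are near and lie in different
fine intervals; or 2)~one element is near, and the other is not near and
has already been compared with a near element in this stage. The omitted
outcomes can be deduced, because the near elements form an interval of
ranks. In a late critical comparison one element is near and the other is
near or current. So all these comparisons are omitted, except at most one
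for each current element.

After the simulation, every element that started in an unexceptional cell
has either been extracted or lies in a cell of the known end configuration.
Either way its rank is known. The decoder has thus recovered the
configuration at the start of the stage. Finally, we give all comparison
outcomes of the insertions, from which it recovers the input permutation in
the same way.

If $C$ is the total number of comparisons, this prefix-free code has length
at most $C-Y_2+O(n+\mu\lg R+R\sigma\lg n)$. Its expected length is at least
$\lg(n!)\ge n\lg n-2n$, whereas $\E[C]\le n\lg n+\Delta n$. Since
$R\sigma\lg n\le n$, we obtain
\begin{equation}\label{eq:late}
\E[Y_2]=O(\Delta n+\E[\mu]\lg R).
\end{equation}

\emph{Step} 4. \emph{The scales add up.} By
(\ref{eq:many})--(\ref{eq:late}), there is a constant $c\ge1$ such that
\[
n\lg R\le c\,(r\Delta n+\E[\mu]\lg R).
\]
Let $a=\lceil2c\Delta\rceil$. For $R=2^{ar}$, this inequality gives
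$\E[\mu]\ge n/(2c)$. Put $r_0=1$ and $r_{i+1}=2^{ar_i}$, and apply the
bound to every pair $(r,R)=(r_i,r_{i+1})$ with
$r_{i+1}\le n/(\sigma\lg n)$. A move is counted for this pair only if the
rank moved and the rank being extracted share one of the $r_i$ intervals
but none of the $r_{i+1}$ intervals. The partitions are nested, so no move
is counted twice. The numbers $y_i=2ar_i\ge4$ satisfy
$y_{i+1}\le y_i2^{y_i/2}\le2^{y_i}$. Hence
$\lg^* r_i\le i+\lg^*\Delta+O(1)$, and the number of pairs is at least
$\lg^*(n/(\sigma\lg n))-\lg^*\Delta-O(1)$.

\begin{theorem}\label{thm:lower}
There are constants $c_1,c_2>0$ such that every priority queue, possibly
randomized, that uses $\sigma$ extra cells and words and satisfies $(*)$
makes in expectation at least
\[
c_1\,n\Bigl(\lg^*\frac{n}{\sigma\lg n}-\lg^*\Delta-c_2\Bigr)
\]
moves during the $n$ extractions. For $\Delta=O(1)$ and
$\sigma\le n/\lg^2n$, this is $\Omega(n\lg^* n)$.
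\end{theorem}

Some restriction on the extra space is necessary. With $O(n)$ extra bits, a
navigation pile \cite{KV03} built after the insertions satisfies $(*)$ with
$\Delta=O(1)$ and makes only $O(n)$ moves.

\section{Conclusions}

For in-place priority queues with constant-time \Insert{} and
$\lg n+O(1)$ comparisons per \Extractmin{}, we showed that 1)~$O(\lg^* n)$
amortized moves suffice, with time and comparisons bounded in the worst
case; 2)~$\Omega(\lg^* n)$ moves are necessary, even with randomization;
and 3)~the two bounds continue to match when more comparisons are allowed.
An optimal number of comparisons, a constant number of moves, and constant
extra space therefore cannot be had together.

We leave open whether $O(\lg^* n)$ moves can be guaranteed for every single
\Extractmin{}. Our lower bound relies on the queue being unable to sort in
advance, so it also leaves open whether a deterministic in-place sorting
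algorithm can make $n\lg n+O(n)$ comparisons and $O(n)$ moves.

\end{document}
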